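\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\QS}{\ensuremath{\mathsf{Q}^1\mathsf{S5}}}
\newcommand{\coNN}{\textsc{coN2ExpTime}}
\newcommand{\TwoExp}{\textsc{2ExpTime}}
\newcommand{\coNExp}{\textsc{coNExpTime}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\f}[1]{\mathrm{#1}}
\newcommand{\Sorts}{\mathsf{Sorts}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Twins}{\mathsf{Twins}}
\newcommand{\WI}{W_{\mathrm{I}}}
\newcommand{\WII}{W_{\mathrm{II}}}
\newcommand{\WIII}{W_{\mathrm{III}}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
\renewcommand{\phi}{\varphi}

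\title{Interpolant Existence for Two-Variable Logic\\ Is \coNN-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two-variable first-order logic, \FOt, lacks the Craig interpolation property.
Deciding whether a given entailment has an \FOt{} interpolant was known to be \TwoExp-hard and in \coNN.
We prove that this problem is \coNN-complete, as is the existence of explicit definitions.
We close the same gap for equality-free \FOt{} and for the one-variable modal logic \QS.
We then show that the hardness depends on the number of binary predicates shared by the two sentences.
If that number is at most a fixed $s\ge1$, the problem is \TwoExp-complete.
If it is zero, the problem is \coNExp-complete.
\end{abstract}

\section{Introduction}

A Craig interpolant for an entailment $\phi\models\psi$ is a sentence that follows from $\phi$, entails $\psi$, and mentions only the predicates common to both.
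Interpolants are used to extract definitions from ontologies and to rewrite queries in terms of views.
In first-order logic every entailment has one.
In the two-variable fragment, \FOt, this fails, so one has to ask for each entailment whether an \FOt{} interpolant exists.

Jung and Wolter \cite{JW21} proved this question decidable.
They gave a \coNN{} upper bound and a \TwoExp{} lower bound, leaving the exact complexity open.
Kurucz, Wolter and Zakharyaschev \cite{KWZ23} reached the same two bounds for equality-free \FOt{} and for the one-variable first-order modal logic \QS.
In this work we close all three gaps.

Our new upper bounds draw on the study of \FOt{} over hierarchically partitioned data by Fiuk, Kiero\'nski and Michielini \cite{FKM25}.
Their central tool replaces an equivalence class by a few representatives and reroutes witnesses so that the formula remains true.
Interpolant existence involves no equivalence symbol, but it comes with a partition of its own.
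An interpolant fails to exist exactly when models of $\phi$ and $\neg\psi$ can be split into classes of elements that the common predicates do not tell apart.

We use these classes in two ways.
In the lower bounds, a class of exponential size in one model is matched with a two-element class in the other, which lets it store exponentially many hidden bits.
In the upper bound, replacement shrinks all exceptional classes to a part of exponential size.

\subsection{Problems of Interest and Our Results}

We consider \FOt{} with equality over unary and binary predicates.
The \emph{interpolant existence problem} for a logic takes sentences $\phi,\psi$ and asks whether there is an interpolant for $\phi\models\psi$ in that logic.
The \emph{explicit definition existence problem} takes a sentence $\Phi$, a formula $\theta(x)$ and a signature $\rho$.
It asks whether $\Phi\models\forall x.\,\theta(x)\leftrightarrow\chi(x)$ for some formula $\chi$ of the logic over $\rho$.

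\head{Arbitrary signatures.}
For a small example, let $\phi$ say that $P$ contains elements of three mutually exclusive colours, and let $\psi$ be
\[
\exists x,y.~x\neq y\wedge P(x)\wedge P(y)\wedge\big(Z(x)\leftrightarrow Z(y)\big).
\]
Then $\phi\models\psi$ by the pigeonhole principle.
An interpolant would have to distinguish $|P|=3$ from $|P|=2$ using $P$ alone, which \FOt{} cannot do.
A version of this example starts all our reductions.

\begin{theorem}\label{t:main}
Interpolant existence and explicit definition existence for \FOt{} are \coNN-complete.
Interpolant existence remains hard when the input entailment is known to be valid.
\end{theorem}

\head{Weaker logics.}
Formulas of \QS{} are built from atoms $p(x)$ using Boolean connectives, $\exists x$ and $\Diamond$.
A model has a non-empty set of worlds and a non-empty set of individuals.
Each predicate denotes a set of world--individual pairs, and $\Diamond$ ranges over all worlds.

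\begin{theorem}\label{t:weak}
Interpolant existence is \coNN-complete for equality-free \FOt{} and for \QS.
\end{theorem}

\head{Few shared binary predicates.}
Our reduction makes $\phi$ and $\psi$ share polynomially many binary predicates.
The next result shows that a bounded number would not suffice, unless $\TwoExp=\coNN$.
It does not restrict the unary predicates, or the binary predicates that occur in only one sentence.

\begin{theorem}\label{t:few}
Consider interpolant existence for \FOt, with or without equality, on inputs that share at most $s$ binary predicates.
It is \coNExp-complete for $s=0$ and \TwoExp-complete for every fixed $s\ge1$.
It stays in \TwoExp{} when $s$ is logarithmic in the length of the input.
\end{theorem}

The \coNN{} upper bounds are quoted: both problems of Theorem~\ref{t:main} are in \coNN{} by \cite{JW21}, and interpolant existence for \QS{} is in \coNN{} by \cite{KWZ23}.
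Our contributions are the matching lower bounds and the algorithm behind Theorem~\ref{t:few}.

\subsection{Related Work}

\head{Failure of interpolation.}
The failure of interpolation in finite-variable logics goes back to algebraic logic \cite{Com69}.
Ten Cate and Comer \cite{tCC24} show that, under natural closure conditions, any extension of \FOt{} with interpolation contains all of first-order logic.

\head{Interpolant existence.}
Tight bounds are known for the guarded fragment \cite{JW21} and for several description logics with nominals or role inclusions \cite{AJM23}.
For \FOt{} with two equivalence relations the problem is undecidable \cite{WZ24}.
We use the standard characterisation by bisimulations, and our algorithm follows the mosaic method of \cite{JW21}.
The idea of storing a tape in exponentially many bisimilar elements also comes from these works.
Our \TwoExp{} lower bound is a variation of theirs, included because we need it with a single shared binary predicate.

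\head{Classes and witnesses.}
Lemma~\ref{l:replace} adapts the replacement lemma of \cite{FKM25}.
The three witness sets used there descend from the small model construction of Gr\"adel, Kolaitis and Vardi \cite{GKV97}.
Equivalence classes with indexed members encode rows of a tiling in \cite{FKM25}, and doubly exponential coordinates in \cite{KMPT14}.
In both papers the equivalences belong to the signature, whereas our formulas cannot refer to the classes.

\subsection{The Role of Shared Binary Predicates}

The shared binary atoms between two elements act as a message that all members of their two classes must accept.
With about $n$ predicates, a message can name a position at which two strings of length $2^n$ differ.
This is the nondeterministic protocol for non-equality from communication complexity \cite{KN97}.
It lets us require that any two classes store different addresses or carry the same tile.

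With few possible messages, the pairs of classes that cannot coexist are covered by exponentially many combinatorial rectangles.
A deterministic algorithm can then try every way of avoiding these rectangles.

\subsection{Outline of Technical Sections}

Section~\ref{s:prelim} fixes notation and recalls when interpolants exist.
Sections~\ref{s:main}, \ref{s:weak} and~\ref{s:few} prove Theorems~\ref{t:main}, \ref{t:weak} and~\ref{t:few}, respectively.
Section~\ref{s:concl} lists remaining questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation and Conventions}

Given an input $\phi,\psi$, we put $\phi_1:=\phi$ and $\phi_2:=\neg\psi$.
Predicates occurring in both sentences are \emph{shared} and form the signature $\rho$.
All others are \emph{private}.
An interpolant is then the same as a \emph{separator}: a $\rho$-sentence that is true in all models of $\phi_1$ and false in all models of $\phi_2$.
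The constants $\top$ and $\bot$ are allowed.

The \emph{$1$-type} of an element and the \emph{$2$-type} of a pair of distinct elements record which atoms they satisfy.
The \emph{label} of such a pair is the set of shared atoms $R(x,y)$ and $R(y,x)$ that it satisfies.
We write $\Lambda$ for the set of labels, so $|\Lambda|=4^s$ when $s$ binary predicates are shared.
The label of the reversed pair is written $\lambda^{-1}$.

In reductions we give elements and pairs finite-valued attributes, such as $\f{idx}(x)$.
These are written in binary using unary and binary predicates, respectively, and $\phi_1$ tacitly says that their values are in range.
Equality, order and successor on such values have quantifier-free definitions of polynomial size.

\subsection{Scott Normal Form}

Every \FOt{} sentence can be converted in polynomial time into the form
\[
\forall x,y.~\psi_0(x,y)\ \wedge\ \bigwedge\nolimits_{j}\forall x.\,\exists y.~\psi_j(x,y),
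\]
with all $\psi_j$ quantifier-free \cite{Sco62,GKV97}.
We speak of its \emph{universal conjunct} and its \emph{Skolem conjuncts}.
An element $b$ satisfying $\psi_j(a,b)$ is a \emph{witness} of $a$.
The new sentence entails the old one, and each model of the old one expands to a model of the new one.
We take the auxiliary predicates to be private, so the separators do not change.

\subsection{Stable Partitions}

Let $\fA_1,\fA_2$ be disjoint structures interpreting $\rho$.
An element $a$ \emph{sees} a label $\lambda$ in a set $Y$ if $(a,b)$ has label $\lambda$ for some $b\in Y\setminus\{a\}$ from the same structure as $a$.
A partition of $A_1\cup A_2$ into \emph{classes} is \emph{stable} if:
\begin{enumerate}
\item[(S1)] every class meets both $A_1$ and $A_2$;
\item[(S2)] the elements of a class have the same $1$-type over $\rho$;
\item[(S3)] for all classes $X,Y$, possibly equal, all elements of $X$ see the same set $\Lambda(X,Y)$ of labels in $Y$.
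\end{enumerate}
Note that $\Lambda(Y,X)=\Lambda(X,Y)^{-1}$.
The partition is \emph{canonical} if two elements share a class exactly when they satisfy the same \FOt{} formulas over $\rho$.
The next lemma restates the criterion of \cite{JW21}.

\begin{lemma}\label{l:criterion}
If $\phi_1$ and $\phi_2$ have models with a stable partition, then they have no \FOt{} separator.
If they have no \FOt{} separator, then they have models with a canonical stable partition.
\end{lemma}
\begin{proof}
Given a stable partition, induction on formulas shows that the elements of a class satisfy the same $\rho$-formulas.
The quantifier step is (S3).
By (S1), the two structures then satisfy the same $\rho$-sentences.

If there is no separator, compactness gives models of $\phi_1$ and $\phi_2$ with the same \FOt{} theory over $\rho$.
Take them $\omega$-saturated, and group their elements by the $\rho$-formulas they satisfy.
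Then (S2) is clear.
Let $\theta$ be a $\rho$-formula true in a class $Y$.
The sentence $\exists y.\,\theta(y)$ holds in both structures, so saturation gives (S1).
The formula $\exists y.\,y\ne x\wedge\lambda(x,y)\wedge\theta(y)$ has a constant truth value on each class, so saturation gives (S3).
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We use a restricted syntax, which will also serve for Theorem~\ref{t:weak}.
A shared unary predicate $W$ splits the domain into two sorts, $W$ and its complement $D$.
We write $w$ and $d$ for the two variables, relativised to $W$ and $D$, respectively.
A \emph{two-sorted} formula is built from atoms $U(w)$, $U(d)$ and $R(w,d)$, without equality.
The sentence $\Sorts$ says that both sorts are non-empty and that binary predicates hold only from $W$ to $D$.
A \emph{two-sorted input} is a pair $\phi_1,\phi_2$ in which all binary predicates are shared and each $\phi_i$ is the conjunction of $\Sorts$ with a two-sorted sentence.

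We reduce from torus tiling.
An instance consists of a finite set $\cC$ of colours, a colour $c_0$, relations $\cH_1,\cH_2\subseteq\cC^2$, and a number $n\ge1$ in unary.
Put $N:=2^n$ and $G:=(\mathbb{Z}/2^N\mathbb{Z})^2$, with unit vectors $e_1,e_2$.
The instance is \emph{solvable} if some $f\colon G\to\cC$ satisfies $f(0,0)=c_0$ and $(f(g),f(g+e_k))\in\cH_k$ for all $g\in G$ and $k\in\{1,2\}$.
This problem is \textsc{N2ExpTime}-complete \cite[Section~6.1]{BGG97}.
(The initial word used there can be absorbed into the colours, by letting them count their distance from $c_0$ along that word.)

\begin{lemma}\label{l:reduction}
From a tiling instance one can compute in polynomial time a two-sorted input $\phi_1,\phi_2$ such that $\phi_1\wedge\phi_2$ is unsatisfiable, and the instance is solvable iff $\phi_1,\phi_2$ have no \FOt{} separator.
\end{lemma}

The theorem follows quickly from this lemma, so we derive it first.

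\begin{proof}[Proof of Theorem~\ref{t:main}]
The upper bounds are those of \cite{JW21}.
Lemma~\ref{l:reduction} gives hardness of interpolant existence for the valid entailments $\phi_1\models\neg\phi_2$.
For explicit definitions, take a fresh unary predicate $Q$ and put
\[
\Phi:=\big((\forall x.\,Q(x))\wedge\phi_1\big)\vee\big((\forall x.\,\neg Q(x))\wedge\phi_2\big).
\]
Any separator defines $Q(x)$ under $\Phi$.
Conversely, if a $\rho$-formula $\chi(x)$ defines $Q(x)$ under $\Phi$, then $\forall x.\,\chi(x)$ is a separator.
\end{proof}

The rest of the section proves Lemma~\ref{l:reduction}.
Its first two steps do not depend on the tiling problem and will be used again in Section~\ref{s:few}.

\head{Forcing a large class.}
Let $\rho$ contain a unary predicate $O$ and a binary predicate $E$.
The elements of sort $W$ that satisfy $O$ are called \emph{origins}.
Let $\f{idx}$ be a private attribute with values in a set $I=\{0,\dots,|I|-1\}$, where $|I|\ge4$ is a power of two.
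The sentence $\Base$ is the conjunction of $\Sorts$ with
\begin{align*}
&\exists w.\,O(w), &&\forall d.\,\exists w.~O(w)\wedge\f{idx}(w)\equiv\f{idx}(d)+1 \pmod{|I|},\\
&\forall w.~O(w)\to\exists d.\,E(w,d), &&\forall w,d.~E(w,d)\to\f{idx}(w)=\f{idx}(d).
\end{align*}
In any model of $\Base$, the origins realise all indices.
Moreover, origins $w,w'$ with different indices are \emph{distinguished}: some $d$ satisfies $E(w,d)\wedge\neg E(w',d)$.

Let $\gamma$ range over the atoms $U(w)$ and $R(w,d)$ with $U,R\in\rho\setminus\{W\}$.
Take private unary predicates $Z$, $P_\gamma$ and $P'_\gamma$.
The sentence $\Twins$ is the conjunction of $\Sorts$ with all sentences
\[
\forall w,d.~O(w)\to\Big(\big(Z(w)\wedge(\gamma\leftrightarrow P_\gamma(d))\big)\vee\big(\neg Z(w)\wedge(\gamma\leftrightarrow P'_\gamma(d))\big)\Big).
\]
In a model of $\Twins$, the predicate $Z$ divides the origins into at most two \emph{twin sets}.
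Exchanging two members of a twin set is an automorphism of the $\rho$-reduct.

\begin{claim}\label{c:origin}
The sentence $\Base\wedge\Twins$ is unsatisfiable.
If $\fA_1\models\Base$ and $\fA_2\models\Twins$ have a canonical stable partition, then all origins of $\fA_1$ lie in one class.
\end{claim}
\begin{proof}
A model of $\Base$ has three pairwise distinguished origins, and these cannot fit into two twin sets.

For the second statement, each twin set lies within a class, as the partition is canonical.
By (S1) and (S2), every class containing an origin meets $A_2$ in a non-empty union of twin sets.
So there are at most two such classes.
Suppose there are two.
Then each meets $A_2$ in exactly one twin set.
One of them, say $X$, contains two origins of $\fA_1$ with different indices.
An element $d$ that distinguishes them sees in $X$ one label with an $E$-edge and one without.
By (S1) and (S3), so does some element of $\fA_2$.
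This is impossible, since $X\cap A_2$ is a twin set.
\end{proof}

\head{Replacing classes by two elements.}
A \emph{skeleton} is a finite set $V$ of nodes, each with a $1$-type over $\rho$ that contains no loop $R(x,x)$.
Both sorts must occur, and exactly one node must be an origin.
Each pair $(g,h)$ of a $W$-node and a $D$-node has a \emph{parallel} label and a \emph{cross} label, both consisting of atoms $R(x,y)$ only.

For a set $J$, the $\rho$-structure $V\times J$ gives $(g,j)$ the $1$-type of $g$.
For $g,h$ as above, the pair $((g,j),(h,j'))$ gets the parallel label if $j=j'$ and the cross label otherwise.
No binary atoms hold within a sort.

\begin{claim}\label{c:skeleton}
The structure $V\times\{0,1\}$ expands to a model of $\Twins$.
Grouping the elements of $V\times I$ and of a disjoint copy of $V\times\{0,1\}$ by their nodes gives a stable partition.
\end{claim}
\begin{proof}
The structure $V\times\{0,1\}$ has two origins.
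Let $Z$ hold at just one of them, and let $P_\gamma$ and $P'_\gamma$ record their respective atoms.

Conditions (S1) and (S2) are immediate.
Each class has at least two elements in each structure.
Hence an element sees, in a class of the opposite sort, exactly the parallel and the cross label of the two nodes (reversed if the element has sort $D$).
In any class of its own sort, including its own class, it sees exactly the empty label.
This gives (S3).
\end{proof}

\head{The sentences.}
Let $I:=\{1,2\}\times\{0,\dots,N-1\}$, identified with $\{0,\dots,2N-1\}$.
For $g\in G$ and $i=(k,p)\in I$, let $g[i]$ be bit $p$ of the $k$-th coordinate of $g$, where bit $0$ is the least significant.
The vocabulary is as follows.
\begin{itemize}
\item Private, on elements: $\f{idx}\in I$ and $\f{bit}\in\{0,1\}$.
\item Shared, on elements: $W$, $O$, $\f{col}\in\cC$, and $\f{car}_1,\f{car}_2\in\{0,\dots,N-1\}$.
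\item Shared, on pairs: $E$, $E_1$, $E_2$, $\f{pos}\in I$, and $\f{val}\in\{0,1\}$.
\end{itemize}
A class will store the address of a cell, one bit per member.
The predicate $E$ copies an address from sort $W$ to sort $D$.
The predicate $E_k$ increments its $k$-th coordinate on the way back, with the carry stopping at position $\f{car}_k$.

We put $\phi_2:=\Twins$.
The sentence $\phi_1$ is the conjunction of $\Base$ with the following conditions, for $k\in\{1,2\}$.
\begin{enumerate}
\item[(T1)] Every origin has bit $0$ and colour $c_0$.
\item[(T2)] Every $w$ has some $d$ with $E(w,d)$, and every $d$ has some $w$ with $E_k(w,d)$.
\item[(T3)] If $E(w,d)$, then $\f{bit}(w)=\f{bit}(d)$.
\item[(T4)] If $E_k(w,d)$, then $\f{idx}(w)=\f{idx}(d)$ and $(\f{col}(d),\f{col}(w))\in\cH_k$.
Moreover, $\f{bit}(w)\ne\f{bit}(d)$ iff $\f{idx}(d)=(k,p)$ for some $p\le\f{car}_k(d)$.
\item[(T5)] Let $\f{idx}(d)=(k,p)$.
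If $p<\f{car}_k(d)$, then $\f{bit}(d)=1$.
If $p=\f{car}_k(d)<N-1$, then $\f{bit}(d)=0$.
\item[(T6)] If $\f{col}(w)\ne\f{col}(d)$, then both of the following hold:
\begin{align*}
\f{idx}(w)=\f{pos}(w,d)&\ \to\ \f{bit}(w)=\f{val}(w,d),\\
\f{idx}(d)=\f{pos}(w,d)&\ \to\ \f{bit}(d)\ne\f{val}(w,d).
\end{align*}
\end{enumerate}
This is a two-sorted input of polynomial size.
By Claim~\ref{c:origin}, $\phi_1\wedge\phi_2$ is unsatisfiable.

\head{From models to a tiling.}
Suppose that there is no separator.
By Lemma~\ref{l:criterion}, there are models $\fA_1\models\phi_1$ and $\fA_2\models\phi_2$ with a canonical stable partition.
By (S2), each class has a sort, a colour and values $\f{car}_1,\f{car}_2$.

A class \emph{spells} $g\in G$ if, for every $i\in I$, it contains an element of $\fA_1$ with index $i$ and bit $g[i]$.
We call these its \emph{spelling elements} for $g$.
A class may spell several cells, which will do no harm.
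By Claim~\ref{c:origin} and (T1), the class of the origins spells $(0,0)$ and has colour $c_0$.

\begin{claim}\label{c:step}
If a $W$-class spells $g$, then so does some $D$-class.
If a $D$-class $Y$ spells $g$ and $k\in\{1,2\}$, then some $W$-class $X$ spells $g+e_k$ and satisfies $(\f{col}(Y),\f{col}(X))\in\cH_k$.
\end{claim}
\begin{proof}
Let a $W$-class spell $g$.
By (T2), one of its elements in $\fA_1$ has an $E$-neighbour, say in the class $Y$.
By (S3), every spelling element has an $E$-neighbour in $Y$.
That neighbour has the same index and bit, by $\Base$ and (T3).
So $Y$ spells $g$.

Now let a $D$-class $Y$ spell $g$, and put $r:=\f{car}_k(Y)$.
Apply (T5) to the spelling elements.
In the $k$-th coordinate of $g$, all bits below $r$ are $1$, and bit $r$ is $0$ unless $r=N-1$.
Thus flipping bits $0,\dots,r$ adds one modulo $2^N$.
By (T2) and (S3), there is a single class $X$ in which every spelling element has an $E_k$-neighbour.
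By (T4), these neighbours spell $g+e_k$, and the colours are related by $\cH_k$.
\end{proof}

\begin{claim}\label{c:unique}
If a $W$-class $X$ and a $D$-class $Y$ spell the same cell, then they have the same colour.
\end{claim}
\begin{proof}
Suppose that both spell $g$ and their colours differ.
Pick $w\in X\cap A_1$ and $d\in Y\cap A_1$.
Let $\lambda$ be the label of $(w,d)$, and put $i:=\f{pos}(w,d)$ and $b:=\f{val}(w,d)$.
Both $i$ and $b$ are determined by $\lambda$.

By (S3), the spelling element of $X$ with index $i$ sees $\lambda$ in $Y$.
So (T6) gives $g[i]=b$.
Likewise, the spelling element of $Y$ with index $i$ sees $\lambda^{-1}$ in $X$.
So (T6) gives $g[i]\ne b$, a contradiction.
\end{proof}

By Claim~\ref{c:step}, every $g\in G$ is spelled by a class of each sort.
By Claim~\ref{c:unique}, all classes spelling $g$ therefore have the same colour, which we call $f(g)$.
We have $f(0,0)=c_0$, and Claim~\ref{c:step} gives $(f(g),f(g+e_k))\in\cH_k$.
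Hence the instance is solvable.

\head{From a tiling to models.}
Let $f$ be a solution.
Define a skeleton with a $W$-node and a $D$-node for each $g\in G$.
Both get colour $f(g)$.
Their value $\f{car}_k$ is the position of the lowest zero bit in the $k$-th coordinate of $g$, or $N-1$ if there is none.
The origin is the $W$-node of $(0,0)$.

Consider the $W$-node of $g$ and the $D$-node of $h$.
Their parallel label contains $E$ iff $g=h$, and contains $E_k$ iff $g=h+e_k$.
Their cross label contains none of $E,E_1,E_2$.
The two labels have the same $\f{pos}$ and $\f{val}$.
If $g\ne h$, we choose $\f{pos}$ to be an index $i$ with $g[i]\ne h[i]$ and put $\f{val}:=g[i]$.
If $g=h$, the choice is arbitrary.

Expand $V\times I$ by giving the $i$-th copy of each node of $g$ the index $i$ and the bit $g[i]$.
Then $\Base$ and (T1)--(T5) hold by construction.
Condition (T6) holds because different colours imply $g\ne h$.
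So we have a model of $\phi_1$.
By Claim~\ref{c:skeleton} and Lemma~\ref{l:criterion}, there is no separator.
This completes the proof of Lemma~\ref{l:reduction}.

\section{Proof of Theorem~\ref{t:weak}}\label{s:weak}

We show that, on our inputs, a separator in \FOt{} can always be moved into the weaker logics.

\begin{lemma}\label{l:double}
Suppose that $\phi_1,\phi_2$ have an \FOt{} separator.
If they are equality-free, they have an equality-free separator.
If they form a two-sorted input, they have a two-sorted separator.
\end{lemma}
\begin{proof}
For a structure $\fA$, let $\fA'$ have domain $A\times\{0,1\}$, with all predicates evaluated on first components.
The two structures satisfy the same equality-free sentences.

For every \FOt{} formula $\theta(x)$ we construct an equality-free $\theta^*(x)$ such that $\fA'\models\theta((a,j))$ iff $\fA\models\theta^*(a)$.
The only non-trivial case is $\exists y.\,\eta$, where $\eta$ is a Boolean combination of atoms and of already translated formulas with one free variable.
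Let $\eta_\top$ and $\eta_\bot$ result from replacing the equalities between $x$ and $y$ by $\top$ and $\bot$.
We take $\eta_\top(x,x)\vee\exists y.\,\eta_\bot(x,y)$.
This is correct because every element of $A$, including $a$, has a copy different from $(a,j)$.
If $\theta$ separates equality-free sentences, then so does $\theta^*$.

Over models of $\Sorts$, an equality-free formula can be made two-sorted by induction, separately for each sort of its free variable.
Split $\exists y.\,\eta$ according to the sort of $y$.
If $x$ and $y$ have different sorts, replace by $\bot$ the binary atoms that $\Sorts$ forbids.
If they have the same sort, all binary atoms are false, so $\eta$ is a Boolean combination of formulas in $x$ alone and formulas in $y$ alone.
Put it in disjunctive normal form and move the quantifier onto the parts in $y$, which become sentences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
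By Lemma~\ref{l:double}, an equality-free input has an equality-free separator iff it has an \FOt{} separator.
So Lemma~\ref{l:reduction} and the upper bound of \cite{JW21} settle equality-free \FOt.

For \QS, the upper bound is that of \cite{KWZ23}.
For the lower bound, regard $W$ as the set of worlds and $D$ as the set of individuals.
Translate $\exists w$ as $\Diamond$, $\exists d$ as $\exists x$, and $R(w,d)$ as $R(x)$.
Translate $U(w)$ and $U(d)$ as $U^{w}(x)$ and $U^{d}(x)$, using two new predicates.
Let $\phi_i^\Diamond$ be the translation of the two-sorted part of $\phi_i$, conjoined with
\[
\Box\forall x.\big(U^w(x)\to\forall x.\,U^w(x)\big)\ \wedge\ \Box\forall x.\big(U^d(x)\to\Box U^d(x)\big)
\]
for every unary predicate $U\neq W$ of $\phi_i$.
The models of these axioms correspond exactly to the models of $\Sorts$.

A two-sorted separator therefore translates into an interpolant for $\phi_1^\Diamond\to\neg\phi_2^\Diamond$.
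Conversely, let $\theta$ be such an interpolant.
The truth of $\phi_i^\Diamond$ does not depend on the point of evaluation, so $\Box\forall x.\,\theta$ is an interpolant too.
It translates back into a two-sorted separator.
Lemmas~\ref{l:reduction} and~\ref{l:double} now give \coNN-hardness.
\end{proof}

\section{Proof of Theorem~\ref{t:few}}\label{s:few}

By Lemma~\ref{l:double}, it suffices to prove the upper bounds with equality.
The lower bounds will use equality-free inputs.

Fix $\phi_1,\phi_2$ in Scott Normal Form, of total length $n$, each with at most $M$ Skolem conjuncts.
A $1$-type or $2$-type \emph{of side $i$} is one over the signature of $\phi_i$.
It is \emph{allowed} if the one- or two-element structure that it describes satisfies the universal conjunct of $\phi_i$.
Let $T$ be the disjoint union of the allowed $1$-types of the two sides, so that $|T|=2^{O(n)}$.
We call its members simply \emph{types}.

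\head{Replacing classes.}
A \emph{core} is a pair of disjoint structures $\fK_1,\fK_2$, possibly both empty, together with a stable partition, where $\fK_i$ satisfies the universal conjunct of $\phi_i$.
An \emph{extension} of the core adds one new element to some $\fK_i$ and still satisfies that conjunct.

\begin{lemma}\label{l:replace}
Let $\fA_1\models\phi_1$ and $\fA_2\models\phi_2$ have a stable partition in which at most $q$ classes are declared \emph{royal}.
There is a core with at most
\[
\kappa(q):=3q\,|T|\,(M+|\Lambda|+1)\,(M+q|\Lambda|)^2
\]
elements, consisting of one subset of each royal class, with types unchanged and with the following properties.
\begin{enumerate}
\item Each core element sees the same labels in each royal class as before.
It has a witness in the core for every Skolem conjunct for which it had one in a royal class.
\item Let $y$ lie in a non-royal class.
There is an extension by $y$, with its type unchanged, in which $y$ has the two properties of item~1.
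For any one prescribed core element $k$ on the side of $y$, the pair $(y,k)$ can be made to keep its original $2$-type.
\end{enumerate}
\end{lemma}
\begin{proof}
For every element $a$ we fix a set of \emph{partners}, all lying in royal classes.
It contains one witness for each Skolem conjunct that has a witness in a royal class.
For each royal class $X$ and each label that $a$ sees in $X$, it also contains an element of $X$ giving that label.
Put $\ell:=M+|\Lambda|$.
Then $a$ has at most $\ell$ partners in each class, and at most $M+q|\Lambda|$ in total.

Let $\WI$ contain, for each royal class and each type, $\ell+1$ elements of that class and type, or all of them if there are fewer.
Let $\WII$ be the set of partners of elements of $\WI$, and let $\WIII$ be the set of partners of elements of $\WII$.
The domain of the core is $K:=\WI\cup\WII\cup\WIII$, which has at most $\kappa(q)$ elements.

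Consider an element $a\notin\WI$ and, optionally, an element $k$.
Suppose that $a$ has exactly $r>0$ partners outside $K$ in a class $X$ and of a type $t$.
Then $\WI$ has $\ell+1$ elements of that class and type.
At most $\ell-r$ of them are partners of $a$, and at most one is $k$, so at least $r$ others remain.
Hence the partners $b\notin K$ of $a$ have pairwise distinct substitutes $b'\in\WI$, of the same class and type, none of which is $k$ or a partner of $a$.
To \emph{reroute} $a$, avoiding $k$, is to give each pair $(a,b')$ the original $2$-type of $(a,b)$.

Restrict the structures to $K$ and reroute every $a\in K\setminus(\WI\cup\WII)$.
The remaining elements already have all their partners in $K$.
Each changed pair joins a rerouted element to an element of $\WI$, so no pair is changed twice.
A changed pair does not join either element to one of its partners.
For the rerouted element this holds by the choice of substitutes, and for the other element it holds because its partners lie in $\WII$.

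Every new $2$-type copies an old one between the same classes and types.
So the universal conjuncts still hold, and no element sees a new label in any class.
Partners and their substitutes supply all the old labels and the required witnesses.
This proves item~1.
The partition of $K$ is stable, since $\WI$ meets both sides of each royal class.

For item~2, attach $y$ to the core by its original $2$-types and reroute it, avoiding $k$.
\end{proof}

\head{No shared binary predicates.}
If $s=0$, the $\rho$-formulas true of an element are determined by its $1$-type over $\rho$ and the $\rho$-theory of the structure.
So a canonical stable partition has at most $2^n$ classes.
Declare all of them royal.
By Lemmas~\ref{l:criterion} and~\ref{l:replace}, there is no separator iff there are models of exponential size with a stable partition.
These can be guessed and checked, so interpolant existence is in \coNExp.

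For hardness, note that $\phi\models\bot$ has an interpolant iff $\phi$ is unsatisfiable.
Satisfiability is \textsc{NExpTime}-hard already for equality-free \FOt{} \cite{BGG97}.

\head{Bounding the number of royal classes.}
For general $s$, we choose the royal classes so that all other classes can be duplicated freely.
Write $t\xrightarrow{\lambda}t'$ if some allowed $2$-type with label $\lambda$ leads from the type $t$ to the type $t'$.
In particular, $t$ and $t'$ then have the same side.

A \emph{palette} is a set $m\subseteq T$ that contains types of both sides, all agreeing on $\rho$.
For palettes $m,m'$, let $\f{supp}(m,m')$ be the set of labels $\lambda$ such that
\[
\forall t\in m~\exists t'\in m'.~t\xrightarrow{\lambda}t'
\qquad\text{and}\qquad
\forall t'\in m'~\exists t\in m.~t\xrightarrow{\lambda}t'.
\]
Note that $\f{supp}(m',m)=\f{supp}(m,m')^{-1}$.
The pair $(m,m')$ is \emph{compatible} if, for all $t\in m$ and $t'\in m'$ of the same side, $t\xrightarrow{\lambda}t'$ holds for some $\lambda\in\f{supp}(m,m')$.

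In models with a stable partition, the types realised in a class $X$ form a palette $m_X$.
By (S3), we have $\Lambda(X,Y)\subseteq\f{supp}(m_X,m_Y)$.
It follows that distinct classes have compatible palettes.

\begin{claim}\label{c:rect}
There are $q\le|T|^2(2|T|)^{|\Lambda|}$ pairs $(\cL_r,\cR_r)$ of sets of palettes such that $(m,m')$ is incompatible iff $m\in\cL_r$ and $m'\in\cR_r$ for some $r$.
\end{claim}
\begin{proof}
Incompatibility means that there are $t\in m$ and $t'\in m'$ of the same side such that every $\lambda$ with $t\xrightarrow{\lambda}t'$ lies outside $\f{supp}(m,m')$.
A label $\lambda$ lies outside this set iff some type $u$ satisfies one of the following:
\begin{itemize}
\item $u\in m$, and no $v\in m'$ has $u\xrightarrow{\lambda}v$;
\item $u\in m'$, and no $v\in m$ has $v\xrightarrow{\lambda}u$.
\end{itemize}
Let $r$ specify $t$ and $t'$ and, for each $\lambda$ with $t\xrightarrow{\lambda}t'$, the type $u$ and the case that applies.
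Once $r$ is fixed, what remains is a conjunction of conditions on $m$ alone and conditions on $m'$ alone.
These define $\cL_r$ and $\cR_r$.
\end{proof}

A \emph{choice} forbids one of $\cL_r,\cR_r$ for each $r$.
A palette is \emph{free} under the choice if it belongs to no forbidden set.
By Claim~\ref{c:rect}, any two free palettes, equal or not, are compatible.

\begin{claim}\label{c:choice}
For any models with a stable partition, there is a choice under which at most $q$ classes have non-free palettes.
\end{claim}
\begin{proof}
Fix $r$.
If no class has its palette in $\cL_r$, forbid $\cL_r$.
Otherwise take a class $X$ with $m_X\in\cL_r$ and forbid $\cR_r$.
Distinct classes have compatible palettes, so no class other than $X$ has its palette in $\cR_r$.
Thus each $r$ excludes at most one class.
\end{proof}

\head{Decision procedure.}
Fix a choice and a core.
A \emph{profile} is a pair $(m,S)$, where $m$ is a free palette and $S$ assigns a set of labels to each class of the core.
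A \emph{variant} of this profile is an extension whose new element has a type $t\in m$ and sees exactly $S(X)$ in each core class $X$.

Let $\cF$ be a family of profiles.
The variant is \emph{$\cF$-good} if, for every Skolem conjunct $\forall x.\exists y.\,\psi_j$ of its side, one of the following holds:
\begin{itemize}
\item the new element has a witness within the extension;
\item for some $(m',S')\in\cF$ and $t'\in m'$, some allowed $2$-type from $t$ to $t'$ entails $\psi_j$ and has its label in $\f{supp}(m,m')$.
\end{itemize}
We say that $\cF$ \emph{completes} the core if the following conditions hold.
\begin{enumerate}
\item[(C1)] For each $(m,S)\in\cF$ and $t\in m$, some $\cF$-good variant of $(m,S)$ has a new element of type $t$.
\item[(C2)] For each $(m,S)\in\cF$, core class $X$, element $k\in X$ and label $\lambda\in S(X)$, some $\cF$-good variant of $(m,S)$ has label $\lambda$ from its new element to $k$.
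\item[(C3)] For each Skolem conjunct of its side, each core element has a witness in the core or in an $\cF$-good variant of a profile from $\cF$.
\item[(C4)] The core and $\cF$ are not both empty.
\end{enumerate}

\begin{lemma}\label{l:cert}
The sentences $\phi_1,\phi_2$ have no separator iff, under some choice, some core with at most $\kappa(q)$ elements is completed by some family of profiles.
\end{lemma}
\begin{proof}
Suppose that there is no separator, and take models with a stable partition.
Take the choice from Claim~\ref{c:choice}, declare royal the classes with non-free palettes, and apply Lemma~\ref{l:replace}.
Let $\cF$ consist of the profiles $(m_Y,\,X\mapsto\Lambda(Y,X))$ of the non-royal classes $Y$.

For $y\in Y$, the extensions given by item~2 of Lemma~\ref{l:replace} are variants of the profile of $Y$.
They are $\cF$-good.
Indeed, if $y$ is its own witness, or has a witness in a royal class, the first alternative holds.
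If it has another witness in a non-royal class $Y'$, the second holds, because $\Lambda(Y,Y')\subseteq\f{supp}(m_Y,m_{Y'})$.
This gives (C1).

For (C2), the element $k$ originally sees $\lambda^{-1}$ in $Y$ through some $y$, and we use an extension by $y$ that keeps the pair $(y,k)$.
For (C3), we use item~1 if $k$ had a witness in a royal class.
Otherwise we use an extension by a witness $y$ that keeps the pair $(y,k)$.
Condition (C4) is clear.

Conversely, suppose that $\cF$ completes a core.
For each profile in $\cF$, add a class containing countably infinitely many copies of the new element of each of its $\cF$-good variants.
Attach each copy to the core as its variant prescribes.
By (C1), the class of $(m,S)$ has infinitely many elements of each type in $m$.

It remains to define the $2$-types between added elements of the same side.
An element $a$ in the class of $(m,S)$ has finitely many \emph{demands}.
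It must see each $\lambda\in\f{supp}(m,m')$ in the class of each $(m',S')\in\cF$.
It also needs a witness for each Skolem conjunct not satisfied within its variant.
By the definitions of $\f{supp}$ and goodness, each demand can be met by an allowed $2$-type, with label in $\f{supp}(m,m')$, towards any other element of a suitable type in the class of a suitable $(m',S')\in\cF$.

Enumerate all demands and meet them one at a time.
At each step only finitely many pairs of added elements have been defined, so an unused pair is available.
Afterwards, give each undefined pair an allowed $2$-type with label in the corresponding set $\f{supp}(m,m')$.
This is possible because free palettes are compatible.

Both structures are non-empty by (C4).
They satisfy the universal conjuncts by construction, and the Skolem conjuncts by (C3) and the demands.
Conditions (S1) and (S2) hold by the definitions of cores and palettes.
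For (S3), an element in the class of $(m,S)$ sees exactly $\f{supp}(m,m')$ in the class of $(m',S')$, and exactly $S(X)$ in a core class $X$.
By (C2), every element of $X$ sees exactly $S(X)^{-1}$ in the class of $(m,S)$.
Between core classes, (S3) holds by assumption.
By Lemma~\ref{l:criterion}, there is no separator.
\end{proof}

The algorithm goes through all choices and all cores with at most $\kappa(q)$ elements.
For each of them, it starts with the family of all profiles and repeatedly deletes a profile that violates (C1) or (C2).
Goodness is monotone in $\cF$, so the result is the largest family satisfying these two conditions.
Conditions (C3) and (C4) are monotone as well, so it suffices to test them on this family.

Both $q$ and $\kappa(q)$ are $2^{O(n|\Lambda|)}$.
Hence the numbers of choices, cores, profiles and variants are all $2^{2^{O(n|\Lambda|)}}$, and so is the running time.
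Since $|\Lambda|=4^s$, this is doubly exponential whenever $s=O(\log n)$.

\head{Lower bound.}
It remains to prove \TwoExp-hardness for $s=1$.
We reduce from acceptance by an alternating Turing machine working in exponential space \cite{CKS81}.
Assume that, on the given input, all computations halt and use only the tape cells in $I=\{0,\dots,|I|-1\}$, where $|I|\ge4$ is a power of two.
Assume also that the initial state is non-halting, and that every non-halting state has two moves for each scanned symbol.

The only binary predicate is $E$.
The private attributes are $\f{idx}\in I$ and a tape symbol $\f{sym}$.
The shared attributes, besides $W$ and $O$, are $\f{state}$, $\f{head}\in I$, a tape symbol $\f{scan}$, $\f{move}\in\{1,2\}$, and $\f{phase}\in\mathbb{Z}/4\mathbb{Z}$.
For elements $u,v$ of opposite sorts, write $u\Rightarrow v$ if they are joined by $E$ and $\f{phase}(v)=\f{phase}(u)+1$.

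Put $\phi_2:=\Twins$.
Let $\phi_1$ be the conjunction of $\Base$ with the following conditions, each stated for both sorts where applicable.
\begin{enumerate}
\item[(M1)] Every origin has the initial state and head position $0$, and its $\f{sym}$ is the initial content of cell $\f{idx}$.
\item[(M2)] No element has a rejecting state, and $\f{idx}(u)=\f{head}(u)$ implies $\f{sym}(u)=\f{scan}(u)$.
\item[(M3)] If $\f{state}(u)$ is universal, then for both $j\in\{1,2\}$ there is $v$ with $u\Rightarrow v$ and $\f{move}(v)=j$.
If it is existential, this holds for at least one $j$.
\item[(M4)] If $u\Rightarrow v$, then $\f{state}(u)$ is non-halting, and the state and head position of $v$ result from those of $u$ by move number $\f{move}(v)$ on the symbol $\f{scan}(u)$.
Moreover, $\f{sym}(v)$ is the symbol written by that move if $\f{idx}(u)=\f{head}(u)$, and equals $\f{sym}(u)$ otherwise.
\end{enumerate}

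Suppose that there is no separator, and take models with a canonical stable partition.
A class \emph{spells} a configuration if it has that state and head position and contains, for every $i\in I$, an element of $\fA_1$ with index $i$ carrying the content of cell $i$.
By Claim~\ref{c:origin} and (M1), the class of the origins spells the initial configuration.

Let $X$ spell a reachable configuration.
By (M2), this configuration is not rejecting and $\f{scan}(X)$ is its scanned symbol.
If some $u\in X\cap A_1$ has $u\Rightarrow v$ with $v$ in a class $Y$, then by (S2) and (S3) every spelling element has such a successor in $Y$.
By $\Base$ and (M4), the class $Y$ spells the configuration reached by move $\f{move}(Y)$.
So (M3) and induction on the length of the longest remaining computation show that every spelled reachable configuration is accepting.
Hence the machine accepts.

Conversely, use an accepting computation tree as a skeleton, with the root as its origin.
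Nodes at even depth have sort $W$, and the phase of a node is its depth modulo $4$.
The other shared attributes describe the configuration at the node and the move that led to it.
Parallel labels contain $E$ exactly between parents and children, and all other labels are empty.
Giving the $i$-th copy of each node the index $i$ and the content of cell $i$ turns $V\times I$ into a model of $\phi_1$.
By Claim~\ref{c:skeleton} and Lemma~\ref{l:criterion}, there is no separator.

Thus an interpolant exists iff the machine rejects.
As \TwoExp{} is closed under complement, this completes the proof of Theorem~\ref{t:few}.

\section{Conclusion}\label{s:concl}

Interpolant existence is \coNN-complete for \FOt, for its equality-free fragment, and for \QS.
For \FOt{} the complexity falls to \TwoExp{} when at most logarithmically many binary predicates are shared, and to \coNExp{} when none are.
We have not determined the complexity when the number of shared binary predicates grows faster than logarithmically but slower than every positive power of the input length.
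Our methods also leave open whether interpolant existence is decidable for \FOt{} with counting quantifiers, where a class can no longer be replaced by one of a different size.

\end{document}
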